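\documentclass[12pt]{amsart}
\usepackage{mathrsfs, amssymb}
\usepackage{hyperref}

\newcommand{\OOO}{\mathscr{O}}
\newcommand{\EEE}{\mathscr{E}}
\newcommand{\NNN}{\mathscr{N}}
\newcommand{\QQQ}{\mathscr{Q}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\WWW}{\mathscr{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dv}{\operatorname{div}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
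\theoremstyle{definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{example}[subsection]{Example}

\renewcommand\labelenumi{\rm (\roman{enumi})}
\renewcommand\theenumi{\rm (\roman{enumi})}

\title[Symmetric groups acting by reflections]{Symmetric groups acting by reflections\\ on Fano and Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\section{Introduction}
How large a symmetric group can act faithfully on a rationally connected variety of given dimension? This is a basic question about finite subgroups of Cremona groups, and any answer bounds the essential dimension of $\Sym_n$ from below (see \cite{BR}, \cite{Duncan}). For surfaces the largest group is $\Sym_5$ \cite{DI}. For threefolds Prokhorov \cite{Prokhorov} proved that it is $\Sym_7$, and that the action is unique up to birational equivalence. His threefold is the member $X_{7,3}$ of the series
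\[
X_{n,c}:=\{p_1=p_2=\dots=p_c=0\}\subset \PP^{n-1},\qquad p_k:=\sum_{i=1}^n y_i^k .
\]
The variety $X_{n,c}$ has dimension $n-1-c$. It is Fano if $c(c+1)/2<n$ and Calabi--Yau if $c(c+1)/2=n$. Esser, Ji, and Moraga \cite{EJM} found the sharp bounds for symmetric groups acting on quasismooth weighted complete intersections, where these examples are optimal, and they expect weighted complete intersections to be optimal in general. For an arbitrary rationally connected $X$, the bound $n\le 4\dim(X)+1$ follows from the results of Koll\'ar and Zhuang \cite{KZ} on abelian $2$-groups.

We say that $\Sym_n$ acts on a normal variety \textit{by reflections} if the action is faithful and a transposition fixes some prime divisor pointwise. This is the case for $X_{n,c}$. For such actions we prove the expected bound in every dimension, with no assumption on the equations of the variety, and we describe the extremal case.

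\begin{proposition}
\label{main1}
Let $n\ge 7$, $c\ge 0$, and let $X$ be a klt Fano variety of dimension $n-1-c$ on which $\Sym_n$ acts by reflections. Assume that either $X$ is smooth, or $\Cl(X)$ is free of rank at most $n(n-3)/2$.
\begin{enumerate}
\item
We have $c(c+1)/2<n$.
\item
If $X$ is smooth, $c\ge 4$, and $n=c(c+1)/2+1$, then there is an equivariant birational morphism $X\to X_{n,c}$. It is an isomorphism if $\rk\Pic(X)^{\Sym_n}=1$.
\end{enumerate}
\end{proposition}

For instance, $\Sym_9$ does not act by reflections on a smooth Fano fourfold, nor does $\Sym_{10}$ on a smooth Fano fivefold. For $\Sym_{11}$ there is exactly one such action on a smooth Fano sixfold, up to birational equivalence.

The next statement includes Calabi--Yau varieties.

\begin{proposition}
\label{main2}
Let $n\ge 10$, $c\ge 0$, and let $X$ be a klt projective variety of dimension $n-1-c$ on which $\Sym_n$ acts by reflections. Assume that $-K_X$ is nef and that $\Cl(X)$ is free of rank at most $n(n-3)/2$.
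\begin{enumerate}
\item
We have $c(c+1)/2\le n$.
\item
If $X$ is smooth, $c\ge 5$, and $n=c(c+1)/2$, then $X$ is equivariantly isomorphic to $X_{n,c}$.
\end{enumerate}
\end{proposition}

Both bounds are sharp for every $n$. They follow from one inequality for the tangent sheaf, Proposition~\ref{prop:ineq}, which holds regardless of the singularities and the Kodaira dimension of $X$. The idea is as follows. The divisors fixed by transpositions determine a family of $n$-tuples of points on $\PP^1$ parametrized by $X$, in which two points collide exactly along these divisors (Sect.~\ref{sect:red}). The differential of this family takes values in a bundle of binary forms of degree $n$, and the sum $1+2+\dots+c$ comes from the Harder--Narasimhan filtration of that bundle (Sect.~\ref{sect:ineq}).

These results fall short of a full answer to the opening question. The assumption on transpositions is not automatic (Example~\ref{ex:double}), it need not survive the equivariant minimal model program, and we have not been able to remove it. In particular, we obtain no new bound for arbitrary subgroups of Cremona groups or for the essential dimension of $\Sym_n$.

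\section{Preliminaries}
The ground field is $\CC$.

\begin{notation}
\label{not}
\begin{itemize}
\item
$G:=\Sym_n$, where $n\ge 7$, acts by reflections on a normal projective variety $X$ of dimension $d$.
\item
$H$ is a $G$-invariant ample divisor, and $\deg D:=D\cdot H^{d-1}$ for a Weil divisor $D$. Degrees and semistability of torsion-free sheaves refer to $H$.
\item
$R_{ij}$ is the sum of all prime divisors fixed pointwise by the transposition $(ij)$, and $r:=\deg R_{ij}>0$.
\item
$X^\circ\subset X$ is a smooth $G$-invariant open subset whose complement has codimension at least $2$. We shrink it as needed; this does not affect degrees.
\end{itemize}
\end{notation}

The subgroup fixing a prime divisor pointwise is cyclic. Hence distinct divisors $R_{ij}$ have no common components.

\begin{theorem}[{\cite[Theorem~1.4]{Ou}}]
\label{thm:Ou}
Let $Y$ be a $\QQ$-factorial log canonical projective variety with $-K_Y$ nef. Then $c_1(\QQQ)\cdot\alpha\ge 0$ for every non-zero torsion-free quotient $\QQQ$ of $T_Y$ and every movable curve class $\alpha$.
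\end{theorem}

\begin{corollary}
\label{cor:Ou}
Assume that $X$ is klt and $-K_X$ is nef. Let $\QQQ$ be a non-zero torsion-free quotient of $T_X$. Then $\deg\QQQ\ge 0$. If $X$ is Fano and $\Cl(X)$ is torsion-free, then $\deg \QQQ>0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:Ou} to a small $\QQ$-factorialization $Y\to X$, which need not be equivariant. This gives the first claim, and shows that $c_1(\QQQ)$ is pseudo-effective on $Y$ \cite{BDPP}. For the second claim we argue as in \cite[Theorem~1.7]{Ou}. If $X$ is Fano, then $Y$ is a Mori dream space \cite{BCHM}, so a multiple of $c_1(\QQQ)$ is effective. If $\deg\QQQ=0$, then $c_1(\QQQ)$ is torsion, hence trivial. The inclusion $\QQQ^\vee\subset\Omega^1$ then yields a non-zero regular form of degree $\rk\QQQ$ on the smooth locus of $X$. But $X$ is rationally connected \cite{Zhang}, and a klt rationally connected variety carries no such form \cite[Theorem~5.1]{GKKP}.
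\end{proof}

\begin{theorem}[{\cite[Theorem~1.1]{Casagrande}}]
\label{thm:Cas}
Let $Y$ be a smooth Fano variety and let $E\subset Y$ be a prime divisor. If the kernel of $H^2(Y,\RR)\to H^2(E,\RR)$ has dimension at least $4$, then $Y\simeq S\times Y'$, where $S$ is a del Pezzo surface.
\end{theorem}

\begin{lemma}
\label{lem:vdm}
A non-zero vector $y\in\CC^n$ with $p_1(y)=\dots=p_c(y)=0$ has more than $c$ distinct non-zero coordinates.
\end{lemma}

\begin{proof}
Otherwise the multiplicities of the distinct non-zero coordinates would satisfy a homogeneous linear system with non-zero Vandermonde determinant.
\end{proof}

\section{Main reduction}
\label{sect:red}

The assumptions on $X$ in the main statements imply the relation
\begin{equation}
\label{eq:star}
R_{12}+R_{34}\sim R_{13}+R_{24}.
\end{equation}

\begin{lemma}
\label{lem:star}
The relation \eqref{eq:star} holds in each of the following cases:
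\begin{enumerate}
\item
$\Cl(X)$ is free of rank at most $n(n-3)/2$;
\item
$X$ is a smooth Fano variety and $d<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\Cl(X)$ is free. In the permutation module on unordered pairs, the element $\{1,2\}+\{3,4\}-\{1,3\}-\{2,4\}$ generates the irreducible Specht module $S^{(n-2,2)}$. Its dimension is $n(n-3)/2$, and a transposition has the eigenvalue $-1$ on it with multiplicity $n-3$. If \eqref{eq:star} fails, then $\Cl(X)\otimes\QQ$ contains this module, as well as the invariant class $H$. This proves (i).

For (ii), write $X=X_1\times\dots\times X_k$ with indecomposable factors of positive dimension. The Mori cone of $X$ is the direct sum of those of the factors, so every contraction of $X$ is a product of contractions of the factors. Therefore the decomposition is unique, and $G$ permutes the factors. Since $k<n$, the group $\Alt_n$ preserves each of them.

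Suppose that $(12)$ permutes the factors non-trivially. Since it fixes a divisor, it interchanges two copies of $\PP^1$ and acts trivially on the other factors. The same then holds for all transpositions, with the same two copies. So $G$ acts faithfully on $\PP^1\times\PP^1$, which is impossible. Thus $G$ preserves every factor. The element $(12)$ acts non-trivially on only one of them, hence so does $G$, and the $R_{ij}$ are pulled back from that factor. So we may assume that $X$ is indecomposable.

Let $E$ be a component of $R_{12}$. If $\xi\in H^2(X,\RR)$ satisfies $(12)^*\xi=-\xi$, then $\xi|_E=-\xi|_E$, so $\xi|_E=0$. If \eqref{eq:star} fails, such classes form a space of dimension at least $n-3\ge 4$. By Theorem~\ref{thm:Cas}, $X$ is a del Pezzo surface. Then $\rk\Cl(X)\le 9$, and (i) applies.
\end{proof}

Until the end of Sect.~\ref{sect:ineq} we assume only Notation~\ref{not} and \eqref{eq:star}. By symmetry, the divisors
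\[
D_1:=R_{14}+R_{23},\qquad D_2:=R_{13}+R_{24},\qquad D_3:=R_{12}+R_{34}
\]
are linearly equivalent.

\begin{lemma}
\label{lem:pencil}
The divisors $D_1$, $D_2$, $D_3$ belong to a pencil.
\end{lemma}

\begin{proof}
Let $s_1,s_2,s_3$ be sections of one line bundle on $X^\circ$ with divisors $D_1,D_2,D_3$. The transposition $(14)$ interchanges $D_2$ and $D_3$, and $(12)$ interchanges $D_1$ and $D_2$. After rescaling $s_1$ and $s_3$ we may assume that
\[
(14)^*(s_3/s_2)=s_2/s_3,\qquad (12)^*(s_1/s_2)=s_2/s_1.
\]
Put $a:=(s_3/s_2)^2$ and $b:=(s_1/s_2)^2$. The first equality shows that $a=1$ along $R_{14}$. Comparing divisors, we get $(14)^*b=\kappa b/a$ for a constant $\kappa$. The function $b$ has order $2$ along $R_{14}$, and $(14)$ acts by $-1$ on the conormal line. Hence $\kappa=1$. In the same way $(12)^*a=a/b$. Thus $(14)$ and $(12)$ act on $(s_1^2:s_2^2:s_3^2)$ by transposing two coordinates, and so does $(24)=(12)(14)(12)$.

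We claim that
\begin{equation}
\label{eq:squares}
s_j^2-s_k^2\quad\text{vanishes along } D_i,\qquad \{i,j,k\}=\{1,2,3\}.
\end{equation}
The Klein four-group in $\Sym_4$ preserves each $D_i$, so it acts on $s_3/s_2$ by a character $\chi$ with values $\pm1$. Since $(14)$ inverts $s_3/s_2$, this character is invariant under conjugation by $(14)$. That conjugation interchanges $(12)(34)$ and $(13)(24)$, so $\chi\big((14)(23)\big)=1$. Therefore $(23)$ also inverts $s_3/s_2$, and $a=1$ along $R_{23}$ too. This proves \eqref{eq:squares} for $i=1$. The other two cases follow by applying $(12)$ and $(24)$.

Now consider
\[
\Delta:=(s_1+s_2+s_3)(-s_1+s_2+s_3)(s_1-s_2+s_3)(s_1+s_2-s_3).
\]
For every ordering $i,j,k$ we have
\[
\Delta=-(s_j^2-s_k^2)^2+s_i^2\,(2s_j^2+2s_k^2-s_i^2).
\]
By \eqref{eq:squares}, $\Delta$ vanishes on the divisor $2(D_1+D_2+D_3)$, which has degree $12r$. But $\Delta$ is a section of a line bundle of degree $8r$. Hence $\Delta=0$, and one of its four factors is zero.
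\end{proof}

Let $C\subset(\PP^1)^n$ be the open set of $n$-tuples with at least $n-1$ distinct entries. It consists of stable points, and $\PGL_2(\CC)$ acts on it freely. Let $M$ be the quotient, and let $\delta_{ij}\subset M$ be the divisor where the $i$-th and the $j$-th points coincide.

\begin{proposition}
\label{prop:map}
There is a $G$-equivariant morphism $\varphi\colon X^\circ\to M$ such that $\varphi^*\delta_{ij}=R_{ij}$ for all $i,j$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:pencil} to the indices $1,2,3,j$, where $j\ge4$. It gives a rational function $x_j$ with
\[
\begin{aligned}
\dv(x_j)&=R_{2j}+R_{13}-R_{1j}-R_{23},\\
\dv(x_j-1)&=R_{3j}+R_{12}-R_{1j}-R_{23}.
\end{aligned}
\]
A non-constant function $x$ is determined by $\dv(x)$ and $\dv(x-1)$. Hence $(jk)^*x_j=x_k$ for distinct $j,k\ge4$, and so the non-zero function $x_j-x_k$ vanishes along $R_{jk}$. It also vanishes along $R_{12}$ and $R_{13}$, and its poles are bounded by $R_{1j}+R_{1k}+R_{23}$. Since a principal divisor has degree zero,
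\begin{equation}
\label{eq:div}
\dv(x_j-x_k)=R_{jk}+R_{12}+R_{13}-R_{1j}-R_{1k}-R_{23}.
\end{equation}
Put $x_1:=\infty$, $x_2:=0$, $x_3:=1$. Then \eqref{eq:div} holds for all distinct $j,k\ge2$. Let $\varphi\colon X\dashrightarrow M$ be given by $(x_1,\dots,x_n)$.

For distinct $i,j,k,l$, let $\lambda$ be the cross-ratio
$\frac{(x_i-x_j)(x_k-x_l)}{(x_i-x_k)(x_j-x_l)}$. By \eqref{eq:div},
\[
\begin{aligned}
\dv(\lambda)&=R_{ij}+R_{kl}-R_{ik}-R_{jl},\\
\dv(\lambda-1)&=R_{il}+R_{jk}-R_{ik}-R_{jl}.
\end{aligned}
\]
These divisors determine $\lambda$, so $G$ permutes the cross-ratios according to their indices. Thus $\varphi$ is equivariant. The formulas also show that $\varphi$ is regular and satisfies $\varphi^*\delta_{ij}=R_{ij}$ at every point of codimension one outside $R_{12}\cup R_{13}\cup R_{23}$. By equivariance the same holds along these three divisors.
\end{proof}

\section{The tangent sheaf}
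\label{sect:ineq}

This section is devoted to the following inequality.

\begin{proposition}
\label{prop:ineq}
Let $\Sym_n$, $n\ge7$, act by reflections on a normal projective variety $X$ satisfying \eqref{eq:star}. Assume that $\dim(X)\le n-1-m$, where $2\le m\le n-3$. Then $T_X$ has a non-zero torsion-free quotient $\QQQ$ for which one of the following holds:
\begin{enumerate}
\item
$\deg\QQQ\le \frac12(4-m)\,nr$;
\item
$\deg\QQQ\le \big(n-\frac12m(m+1)\big)\,r$.
\end{enumerate}
\end{proposition}

Let $M^+:=(C\times\PP^1)/\PGL_2(\CC)$ be the universal $\PP^1$-bundle over $M$, and let $\pi\colon P\to X^\circ$ be its pull-back by $\varphi$. The group $G$ acts on $P$ and permutes $n$ sections $\sigma_1,\dots,\sigma_n$. Write $P=\PP(\EEE)$, where $\EEE$ is a vector bundle of rank $2$.

For a section $\sigma$ of $\pi$ put $N_\sigma:=\sigma^*T_{P/X^\circ}$. If $\sigma'\neq\sigma$ is another section, then the class $\sigma-\sigma'$ comes from the base. Restricting it to $\sigma$ and to $\sigma'$, we obtain
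\begin{equation}
\label{eq:sections}
\deg N_\sigma+\deg N_{\sigma'}=2\deg(\sigma^*\sigma').
\end{equation}
In particular, $N_i:=N_{\sigma_i}$ has degree $r$, because $\sigma_i^*\sigma_j=R_{ij}$.

Put $D:=\sum\sigma_i$ and consider the $G$-equivariant bundles
\[
\mathfrak g:=\pi_*T_{P/X^\circ},\qquad \WWW:=\pi_*\OOO_P(D),\qquad \NNN:=\pi_*\OOO_D(D)=\WWW/\OOO
\]
of ranks $3$, $n+1$, and $n$. We have $\deg\mathfrak g=0$, and $\WWW$ is a twist of $\operatorname{S}^n\EEE$ by a line bundle. The fiber of $\NNN$ at $x$ is the tangent space of the $n$-th symmetric power of $P_x$ at the point $D_x$. The differential of the symmetrization map is an injection
\[
\nu\colon N_1\oplus\dots\oplus N_n\longrightarrow\NNN .
\]
Locally $\det\nu$ is a Vandermonde determinant, so its divisor is $\sum_{i<j} R_{ij}$. Hence
\begin{equation}
\label{eq:degW}
\deg\WWW=\deg\NNN=nr+\tbinom n2 r=\tfrac12n(n+1)\,r.
\end{equation}
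Evaluation of vector fields makes $\mathfrak g$ a subbundle of both $\bigoplus N_i$ and $\NNN$, since each $D_x$ has at least three distinct points.

We distinguish two cases.

\par\medskip\noindent
\textbf{Semistable case.}
If $\EEE$ is semistable, put $\mathfrak h:=\mathfrak g$ and $\psi:=\varphi$.

\par\medskip\noindent
\textbf{Unstable case.}
If $\EEE$ is unstable, there is a unique section $\sigma$ with $\deg N_\sigma<0$. By uniqueness it is $G$-invariant, and it differs from all the $\sigma_i$. Put
\[
L:=N_\sigma^{-1},\qquad \varepsilon:=\deg L>0,\qquad u:=\deg(\sigma^*\sigma_i)\ge0.
\]
By \eqref{eq:sections} we have $r=\varepsilon+2u$. Let $\mathfrak h$ be the kernel of $\mathfrak g\to N_\sigma$. It has rank $2$ and degree $\varepsilon$. Let $\psi\colon X^\circ\to M^+$ be the lift of $\varphi$ given by~$\sigma$.

\par\medskip
In both cases the differential of $\psi$ is an equivariant map
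\[
\mathrm d\psi\colon T_{X^\circ}\longrightarrow (N_1\oplus\dots\oplus N_n)/\mathfrak h.
\]
Let $\QQQ$ be its image and let $e:=\rk\QQQ$. Then $1\le e\le d$, and $\QQQ$ extends to a torsion-free quotient of $T_X$. The map $\nu$ embeds $\QQQ$ into $\NNN/\mathfrak h$. Let $\bar\QQQ$ be its saturation there, and let $\SSS\subset\WWW$ be the preimage of $\bar\QQQ$.

The next lemma is a version of the classical fact that a Jacobian of invariants of a reflection group vanishes on the mirrors (cf. \cite{Steinberg}).

\begin{lemma}
\label{lem:sat}
$\deg\QQQ\le\deg\SSS-\deg\mathfrak h-\binom n2r$.
\end{lemma}

\begin{proof}
We have $\deg\bar\QQQ=\deg\SSS-\deg\mathfrak h$. So it suffices to show that $\QQQ\neq\bar\QQQ$ at the generic point $\eta$ of every component of every $R_{ij}$. Let $\tau:=(ij)$. It acts on the fiber $P_\eta$ over the residue field $k(\eta)$ and fixes $n-1\ge3$ points, so it acts trivially. Hence it acts trivially on $\NNN\otimes k(\eta)$. Since $\bar\QQQ$ is saturated, $\bar\QQQ\otimes k(\eta)$ is a subquotient of this space, and $\tau$ acts trivially on it as well.

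On the other hand, $T_X\otimes k(\eta)$ contains a vector $v$ transversal to $R_{ij}$ with $\tau v=-v$. The divisor $\varphi^*\delta_{ij}$ is reduced, so $\mathrm d\varphi(v)\ne0$, and hence $\mathrm d\psi(v)\neq0$. Thus $\tau$ has the eigenvalue $-1$ on $\QQQ\otimes k(\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ineq}]
Consider the semistable case. In characteristic zero, symmetric powers of a semistable bundle on a curve are semistable. By the restriction theorem \cite{Flenner}, $\WWW$ is therefore semistable. Its slope is $nr/2$ by \eqref{eq:degW}. Since $\rk\SSS=e+4\le n+3-m$, Lemma~\ref{lem:sat} gives
\[
\deg\QQQ\le\tfrac12(n+3-m)\,nr-\tfrac12(n-1)\,nr=\tfrac12(4-m)\,nr.
\]

Consider the unstable case. Filter $\WWW$ by the subbundles $\WWW^j:=\pi_*\OOO_P(D-j\sigma)$. For $0\le j\le n$ the quotient
\[
\WWW^j/\WWW^{j+1}\simeq\sigma^*\OOO_P(D)\otimes L^{j}
\]
is a line bundle of degree $nu+j\varepsilon$. Let $J$ be the set of those $j$ for which $\SSS\cap\WWW^j=\SSS\cap\WWW^{j+1}$. Since $\rk\SSS=e+3$, we have
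\[
|J|=n-2-e\ge m-1.
\]
A non-zero subsheaf of a line bundle has at most the degree of that bundle. Hence
\[
\deg\SSS\le\deg\WWW-\sum_{j\in J}(nu+j\varepsilon).
\]
Together with Lemma~\ref{lem:sat} and \eqref{eq:degW} this gives
\begin{equation}
\label{eq:main}
\deg\QQQ\le nr-|J|\,nu-\Big(1+\sum_{j\in J}j\Big)\varepsilon.
\end{equation}

On the generic fiber of $\pi$ choose a coordinate $z$ in which $\sigma=\infty$, and let $\sigma_i$ be given by $z=y_i$. Put $F:=\prod(z-y_i)$. Multiplication by $F$ identifies the generic fiber of $\WWW^j$ with the space of polynomials of degree at most $n-j$. The subsheaf $\OOO\subset\WWW$ is spanned by $F$, and $\mathfrak h$ is spanned by $\partial_z$ and $z\partial_z$. Thus, at the generic point,
\begin{equation}
\label{eq:F}
F,\ F',\ zF'\in\SSS.
\end{equation}
It follows that $0,1\notin J$, and so $1+\sum_{j\in J}j\ge m(m+1)/2$.

Finally, $(m-1)n\ge m(m+1)$. Indeed, the difference of the two sides is concave in $m$ and equals $n-6$ for both $m=2$ and $m=n-3$. Now \eqref{eq:main} yields
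\[
\deg\QQQ\le nr-\tfrac12m(m+1)(2u+\varepsilon)=\big(n-\tfrac12m(m+1)\big)\,r.\qedhere
\]
\end{proof}

\section{Proof of Propositions~\ref{main1} and~\ref{main2}}
By Lemma~\ref{lem:star}, the relation \eqref{eq:star} holds under the assumptions of either proposition.

\begin{proof}[Proof of the bounds]
Let $X$ be as in Proposition~\ref{main1} and suppose that $c(c+1)/2\ge n$. Let $m\le c$ be the least positive integer with $m(m+1)/2\ge n$. Since $n\ge7$, we have $4\le m\le n-3$. Both alternatives of Proposition~\ref{prop:ineq} give $\deg\QQQ\le0$, contrary to Corollary~\ref{cor:Ou}.

Let $X$ be as in Proposition~\ref{main2} and suppose that $c(c+1)/2>n$. Let $m\le c$ be the least positive integer with $m(m+1)/2>n$. Since $n\ge10$, we have $5\le m\le n-3$. Both alternatives give $\deg\QQQ<0$, again contrary to Corollary~\ref{cor:Ou}.
\end{proof}

It remains to treat the extremal cases. Put $t:=c(c+1)/2$. For the rest of this section $X$ is smooth, and one of the following holds:
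\begin{itemize}
\item[(F)] $X$ is Fano, $c\ge4$, and $n=t+1$;
\item[(N)] $-K_X$ is nef, $c\ge5$, and $n=t$.
\end{itemize}

\begin{lemma}
\label{lem:Phi}
There is a surjective, generically finite, equivariant morphism $\Phi\colon X\to X_{n,c}$ such that the pull-back of the hyperplane $\{y_i=y_j\}$ is $R_{ij}$.
\end{lemma}

\begin{proof}
We use the notation of Sect.~\ref{sect:ineq} with $m=c$. The semistable case is excluded by Corollary~\ref{cor:Ou}. Suppose that $J\neq\{2,\dots,c\}$. Then $1+\sum_{j\in J}j\ge t+1$ and $|J|\,n\ge3t\ge2(t+1)$. By \eqref{eq:main} we get $\deg\QQQ\le(n-t-1)r$, which is also excluded by Corollary~\ref{cor:Ou}. Hence $J=\{2,\dots,c\}$. In particular $e=d$, so $\psi$ is generically finite onto its image.

Translate $z$ so that $\sum y_i=0$, and write $F=z^n+\sum_{j\ge2}a_jz^{n-j}$. By \eqref{eq:F} the polynomial
\[
nF-zF'=\sum_{j\ge2}j\,a_jz^{n-j}
\]
lies in $\SSS$. So the least $j$ with $a_j\ne0$ does not belong to $J$. Thus $a_2=\dots=a_c=0$, that is,
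\begin{equation}
\label{eq:p}
p_1(y)=\dots=p_c(y)=0.
\end{equation}

Next we show that $\sigma$ does not meet the $\sigma_i$. Suppose that it meets one of them over a point $\eta$ of codimension one. Trivialize $P$ near $\eta$ so that $\sigma=\infty$, and let $z_i$ be the coordinate of $\sigma_i$. By the definition of $M$, at most two of the $z_i$ have a pole at $\eta$. Say $z_1$ has a pole of the largest order. Then the vector with entries
\[
\Big(z_i-\frac1n\sum_k z_k\Big)\Big/z_1
\]
is regular at $\eta$ and satisfies \eqref{eq:p}. Its value at $\eta$ is non-zero and has at most three distinct entries. This contradicts Lemma~\ref{lem:vdm}.

The complement $P\setminus\sigma$ is a torsor under $L$. Hence the differences $\sigma_i-\sigma_j$ are sections of $L$ with divisors $R_{ij}$. So the $y_i=\frac1n\sum_j(\sigma_i-\sigma_j)$ are regular sections of $L$, permuted by $G$. The bundle $L$ and these sections extend from $X^\circ$ to $X$. A common zero of the $y_i$ would lie on every $R_{ij}$, so it would be fixed by $G$. This is impossible, because $G$ has no faithful representation of dimension $d<n-1$.

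Therefore $\Phi:=(y_1:\dots:y_n)$ is a morphism to $X_{n,c}$. At a general point it records the $n$-tuple up to affine transformations, as does $\psi$. So $\Phi$ is generically finite. It is surjective since $X_{n,c}$ is irreducible of dimension~$d$.
\end{proof}

Let $\Ram(\Phi)$ be the ramification divisor. Then
\begin{equation}
\label{eq:ram}
K_X=(t-n)L+\Ram(\Phi).
\end{equation}

\begin{proof}[End of the proof of Proposition~\ref{main2}]
In the case (N) the divisor $K_X=\Ram(\Phi)$ is effective and $-K_X$ is nef. Hence $\Ram(\Phi)=0$, and $\Phi$ is \'etale. The complete intersection $X_{n,c}$ is simply connected, so $\Phi$ is an isomorphism.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{main1}]
Consider the case (F) and suppose that $k:=\deg\Phi>1$. Let $A:=\bigoplus_{l\ge0}H^0(X,L^l)$, and let $B$ be the homogeneous coordinate ring of $X_{n,c}$. Both rings are normal, and $A$ is finite over $B$. The ring $B^G=\CC[p_{c+1},\dots,p_n]$ is polynomial, so
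\[
\Spec A^G\longrightarrow\Spec B^G=\CC^{d+1}
\]
is a finite cover of degree $k$ of an affine space. Let $\delta\in B^G$ be an equation of the push-forward of its ramification divisor. It is homogeneous for the grading $\deg p_j=j$.

By Bertini's theorems, the preimage of a general line in $\CC^{d+1}$ is a smooth irreducible curve. By the Hurwitz formula its completion has total ramification at least $2k-2$ over $\PP^1$, of which at most $k-1$ lies over infinity. Hence the ordinary degree of the polynomial $\delta$ is at least $k-1$, and its weighted degree is at least $(k-1)(c+1)$.

Denote by $\Ram(\,\cdot\,/\,\cdot\,)$ the ramification divisors of the extensions in question, pulled back to $\Spec A$. Then
\[
\Ram(A/B)+\Ram(B/B^G)=\Ram(A/A^G)+\Ram(A^G/B^G).
\]
Stabilizers of points of $\Spec B\subset\CC^n$ are generated by transpositions, so the non-trivial cyclic ones have order $2$. Hence $\Ram(B/B^G)$ is bounded by the divisor of $\prod_{i<j}(y_i-y_j)$. By Lemma~\ref{lem:Phi}, the latter divisor on $\Spec A$ is reduced, and each of its components is fixed pointwise by a transposition. So it is bounded by $\Ram(A/A^G)$. It follows that $\Ram(A/B)\ge\Ram(A^G/B^G)$.

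Pushing forward to $\Spec B$, we get $\Phi_*\Ram(\Phi)\ge\dv(\delta)$ on $X_{n,c}$. Since $L^d=k\deg X_{n,c}$, this gives
\[
\Ram(\Phi)\cdot L^{d-1}\ge\frac{(k-1)(c+1)}{k}\,L^d>L^d.
\]
But $-K_X=L-\Ram(\Phi)$ by \eqref{eq:ram}, and this divisor is ample, a contradiction. Thus $\Phi$ is birational. If $\rk\Pic(X)^G=1$, then $L$ is ample, so $\Phi$ is also finite and hence an isomorphism.
\end{proof}

\section{Examples}

\begin{example}[see \cite{EJM}]
Let $1\le c\le n-4$. By Lemma~\ref{lem:vdm} the Jacobian matrix of $p_1,\dots,p_c$ has rank $c$ along $X_{n,c}$. Thus $X_{n,c}$ is a smooth complete intersection of dimension at least $3$. Its class group is generated by the hyperplane section, and its canonical sheaf is $\OOO\big(c(c+1)/2-n\big)$. The transposition $(ij)$ fixes the hyperplane section $y_i=y_j$. Taking $c$ as large as the inequality allows, we see that the bounds in Propositions~\ref{main1} and~\ref{main2} are attained for every~$n$.
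\end{example}

\begin{example}
Let $n$ be odd and let $X$ be the GIT quotient of $(\PP^1)^n$ by $\PGL_2(\CC)$ for the symmetric linearization. This is a smooth Fano variety of dimension $n-3$, and $M\subset X$ has complement of codimension at least $2$. Here $\varphi$ is the identity and $T_M=(\bigoplus N_i)/\mathfrak g$, so $\deg T_X=nr$. This is the value given by Proposition~\ref{prop:ineq}(i) for $m=2$.
\end{example}

\begin{example}
\label{ex:double}
Let $c\ge3$ be odd, let $n>(c+1)^2/2$, and let $X$ be the double cover of $X_{n,c}$ given by $w^2=p_{c+1}$. This is a smooth Fano variety. If $\Sym_n$ acts on $w$ trivially, then it acts on $X$ by reflections. If it acts on $w$ by the sign character, then the fixed locus of $(12)$ is $\{y_1=y_2,\ w=0\}$, which has codimension $2$. The second action satisfies the bound of Proposition~\ref{main1}, but not its hypothesis.
\end{example}

\end{document}
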